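\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\tc}{{\mathbf{TC}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\par\noindent{\bf Proof.} }{\par\medskip}
\newenvironment{example}{\par\medskip\noindent{\bf Example.} }{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.} }{\par\medskip}

\title{Topological complexity of a robot arm\\ by pigeonholes and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Farber's theorem that a product of $n$ spheres of dimension $m$ has topological
complexity $n+1$ for $m$ odd and $2n+1$ for $m$ even. For the upper bound we write down the motion planning
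rules, and their open domains cover by the pigeonhole principle. For the lower bound we show that with one rule fewer,
either a constant map or the map $(x,y)\mapsto(-y,-x)$ could be deformed so as to have no fixed points,
contrary to the Lefschetz theorem. The proof uses no cohomology, no Schwarz genus and no product inequality.
In particular, we recover the topological complexity of planar and spatial robot arms.
\end{abstract}

\section{Topological complexity of products of spheres}

Let $X$ be a path-connected space, whose points we regard as the positions of a mechanism.
A {\it rule} on a subset $U\subset X\times X$ assigns to each pair $(x,y)\in U$ a path $s(x,y)$ from $x$ to $y$,
in such a way that $s(x,y)(t)$ is continuous on $U\times[0,1]$. Equivalently, $s$ is a continuous map from $U$ to the space
of paths in $X$ with the compact-open topology. How many rules are needed to serve all pairs?

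\begin{definition}[Farber \cite{F1}]
The topological complexity $\tc(X)$ is the least number of open sets, each carrying a rule, which cover $X\times X$.
\end{definition}

Our aim is a simple proof of the following result, Theorem 13 of \cite{F1}.

\begin{theorem}[Farber]\label{main}
Let $m,n\geq 1$ and $X=(S^m)^n$. Then
$$
\tc(X)=\left\{
\begin{array}{ll}
n+1, & \mbox{for $m$ odd},\\
2n+1, & \mbox{for $m$ even}.
\end{array}\right.
$$
\end{theorem}

The two inequalities are proved in Sections \ref{up} and \ref{low}, where $X$ always denotes $(S^m)^n$.
For a point $z=(z_1,\dots,z_d)$ of a product of unit spheres we write $-z=(-z_1,\dots,-z_d)$.

\begin{remark}
The proof in \cite{F1} has four ingredients. The upper bound comes from motion planners on a single sphere, built from
vector fields, and from the product inequality $\tc(Y\times Z)\leq\tc(Y)+\tc(Z)-1$. The lower bound comes from
Schwarz's cup-length estimate for the genus of a fibration \cite{Sz}, and from a computation with zero-divisors in the ring
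$H^\ast(X)\otimes H^\ast(X)$. The treatment in \cite{BGRT} follows the same plan.
The explicit planners of \cite{F2} and \cite{CP} (see also \cite{GGY}) partition $X\times X$ into strata which are not open,
so that a further theorem on neighborhood retracts \cite[\S 6]{F2} is needed to return to the definition above.
Their optimality again rests on zero-divisors.

We use none of these ingredients. Our tools from algebraic topology are cellular homology and the Lefschetz fixed point
theorem, both found in Chapter 2 of \cite{H}, before cohomology is introduced.
\end{remark}

\section{An upper bound by counting}\label{up}

We use rules which are all of one kind and differ only in a parameter. A given pair $(x,y)$ excludes only
a few values of the parameter, and it suffices to have one value more.

\begin{theorem}\label{upper}
We have $\tc(X)\leq 2n+1$ for every $m$, and $\tc(X)\leq n+1$ for $m$ odd.
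\end{theorem}

\begin{proof}
Choose distinct points $p_0,\dots,p_{2n}\in S^m$, and consider the open sets
$$U_j=\{(x,y);\ x_i\neq p_j \mbox{ and } y_i\neq p_j \mbox{ for all } i\}.$$
Identify $S^m-\{p_j\}$ with $\R^m$ by stereographic projection. Moving each $x_i$ to $y_i$ along the segment
$(1-t)x_i+ty_i$ in this chart is a rule on $U_j$. The $2n$ points $x_1,\dots,x_n,y_1,\dots,y_n$ cannot occupy all
$2n+1$ points $p_j$. Hence the sets $U_j$ cover $X\times X$.

For $m$ odd, view $S^m$ as the unit sphere of $\C^{(m+1)/2}$. Choose distinct complex numbers
$\omega_j=\exp(\sqrt{-1}\,\theta_j)$, where $\theta_j\in\R$ and $j=0,\dots,n$, and consider instead the open sets
$$U_j=\{(x,y);\ y_i\neq-\omega_jx_i \mbox{ for all } i\}.$$
A rule on $U_j$ is obtained by first rotating each $x_i$ to $\omega_jx_i$ along $\exp(\sqrt{-1}\,t\theta_j)x_i$, and
then moving it to $y_i$ along
$$\frac{(1-t)\omega_jx_i+ty_i}{|(1-t)\omega_jx_i+ty_i|},\qquad t\in[0,1].$$
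The denominator is nonzero because the unit vectors $\omega_jx_i$ and $y_i$ are not opposite.
For each of the $n$ indices $i$, the equation $y_i=-\omega_jx_i$ holds for at most one $j$.
Since there are $n+1$ values of $j$, the sets $U_j$ cover $X\times X$. $\diamond$
\end{proof}

\begin{example}
On the torus $S^1\times S^1$ take $\theta_j=0,\,2\pi/3,\,4\pi/3$. The three rules read: turn both coordinates through
the angle $\theta_j$, then finish along the shortest arcs. Each coordinate can spoil only one rule.
\end{example}

\begin{remark}
Counting of this kind goes back to Kolmogorov and Ostrand \cite{O}. It has been applied to topological complexity
by Dranishnikov \cite[\S 3]{D} and by Farber and Oprea \cite[\S 6]{FO}, among others.
There a general extension theorem supplies covers in which every point is missed by few sets.
On a sphere such covers can simply be written down. We claim no novelty for the counting, nor for the use of punctured
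spheres as contractible open sets.
\end{remark}

\section{A lower bound by fixed points}\label{low}

\begin{theorem}\label{lower}
We have $\tc(X)>n$ for every $m$, and $\tc(X)>2n$ for $m$ even.
\end{theorem}

The proof follows Lemma \ref{key} below. The {\it Lefschetz number} of a continuous self-map $f$ of a finite polyhedron $M$ is
$$L(f)=\sum_q(-1)^q\,{\rm trace}\,\bigl(f_\ast:H_q(M;\Q)\to H_q(M;\Q)\bigr).$$
It is unchanged when $f$ is deformed, or conjugated by a homeomorphism. The Lefschetz theorem
\cite[Theorem 2C.3]{H} states that {\it if $f$ has no fixed points, then $L(f)=0$}.

The lemma rests on the observation that a point is not fixed as soon as one of its coordinates is moved.
We may therefore give each open set of a cover its own coordinate to move.

\begin{lemma}\label{key}
Let $M$ be a product of $d$ spheres and let $f:M\to M$ be continuous. Suppose that $M$ is covered by open sets
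$U_1,\dots,U_d$ such that each restriction $f|_{U_j}:U_j\to M$ is homotopic to $z\mapsto -z$. Then $L(f)=0$.
\end{lemma}

\begin{proof}
Let $H_j:U_j\times[0,1]\to M$ satisfy $H_j(z,0)=f(z)$ and $H_j(z,1)=-z$.
Take a partition of unity $\rho_1,\dots,\rho_d$ with ${\rm supp}\,\rho_j\subset U_j$, and put
$\lambda_j=\min(1,\,d\cdot\rho_j)$. At every point of $M$ some $\rho_j$ is at least $1/d$, so some $\lambda_j$ equals $1$.
Define $f_t:M\to M$, for $t\in[0,1]$, by prescribing its $j$-th coordinate:
$$
f_t(z)_j=\left\{
\begin{array}{ll}
H_j(z,\,t\lambda_j(z))_j, & \mbox{for } z\in U_j,\\
f(z)_j, & \mbox{for } z\notin{\rm supp}\,\rho_j.
\end{array}\right.
$$
The two formulas are given on open sets covering $M$ and agree on the overlap. Thus $f_t$ is a homotopy, and $f_0=f$.
Given $z$, choose $j$ with $\lambda_j(z)=1$. Then $f_1(z)_j=-z_j\neq z_j$.
Hence $f_1$ has no fixed points, and $L(f)=L(f_1)=0$. $\diamond$
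\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}.}
Suppose that $X\times X$ is covered by open sets $U_1,\dots,U_n$ with rules $s_1,\dots,s_n$ (empty sets are allowed).
Fix $e\in X$. The $n$ open sets $\{x;\ (e,x)\in U_j\}$ cover $X$. On the $j$-th of them, $-s_j(e,x)(t)$ is a homotopy
from the constant map $x\mapsto -e$ to the map $x\mapsto -x$. A constant map has Lefschetz number $1$, which
contradicts Lemma \ref{key}.

Now let $m$ be even, and suppose that $X\times X$ is covered by open sets $U_1,\dots,U_{2n}$ with rules $s_1,\dots,s_{2n}$.
We apply the lemma to $M=X\times X$, a product of $2n$ spheres, and to the map
$$f(x,y)=(-y,-x).$$
On $U_j$, running the rule in both directions at once gives the homotopy
$$\bigl(-s_j(x,y)(1-t),\ -s_j(x,y)(t)\bigr)$$
from $f(x,y)$ to $(-x,-y)$. Therefore $L(f)=0$.

On the other hand, the involution $(x,y)\mapsto(x,-y)$ conjugates $f$ to the swap $\tau(x,y)=(y,x)$, so $L(f)=L(\tau)$.
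Divide $S^m$ into a point and an $m$-cell. Then $X$ has $2^n$ cells $\sigma$, all of even dimension, and so the cells
$\sigma\times\sigma'$ form a basis of $H_\ast(X\times X;\Q)$. The swap permutes these cells, and only the $2^n$ cells
$\sigma\times\sigma$ are carried to themselves. Each of them keeps its orientation, because the swap of $\R^k\times\R^k$
has determinant $(-1)^k$ and $k=\dim\sigma$ is even. Hence $L(\tau)=2^n\neq0$, a contradiction. $\diamond$

\medskip
Theorems \ref{upper} and \ref{lower} together prove Theorem \ref{main}.

\begin{remark}
Several steps above are borrowed. Cutting off local homotopies, one in each coordinate, is the device behind Whitehead's
description of the Lusternik--Schnirelmann category; see \cite{J}. Fixing the initial point $e$ is how \cite{F1} bounds
$\tc(X)$ below by the category. A rule is run in both directions at once in Dranishnikov's estimate for wedges
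\cite[\S 3]{D}. The equality of $L(\tau)$ with the Euler characteristic of $X$ is classical.
Zapata and Gonz\'alez \cite{ZG} relate the fixed point property to local sections of a different map, the projection
of the space of pairs of distinct points. We do not know an earlier proof of Theorem \ref{lower} by fixed points.

The gain is in simplicity and not in strength. Up to sign, $2^n$ is also the value of Farber's product of zero-divisors
on the fundamental class, and his general estimates apply to many spaces not considered here.
\end{remark}

\section{Robot arms}

Consider a chain of $n$ rigid bars, anchored at one end, which turn freely at the joints and meet no obstacles.
Its position is the list of the directions of the bars. This is a point of $(S^1)^n$ if the arm moves in a plane,
and of $(S^2)^n$ if it moves in space. The cases $m=1$ and $m=2$ of Theorem \ref{main} thus give Theorem 12 of \cite{F1}:

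\begin{theorem}[Farber]
An arm with $n$ bars has topological complexity $n+1$ in the plane and $2n+1$ in space.
\end{theorem}

The same proof handles an arm with joints of both kinds, and more generally gives the following known formula;
compare \cite[Corollary 3.12]{BGRT}.

\begin{theorem}
If $W$ is a product of $n$ spheres of positive dimensions, exactly $l$ of which are even, then $\tc(W)=n+l+1$.
\end{theorem}

\begin{proof}
Put $d=n+l$. Choose $d+1$ numbers $\omega_j$, and $d+1$ points $p_j$ on each even sphere, as in the proof of
Theorem \ref{upper}. Let the $j$-th rule use $\omega_j$ in the odd factors and $p_j$ in the even ones.
A pair of points of $W$ excludes at most $(n-l)+2l=d$ values of $j$. Hence $\tc(W)\leq d+1$.

Write $W=Y\times Z$, where $Y$ collects the odd spheres and $Z$ the even ones, and fix $e\in Y$.
On $M=Y\times Z\times Z$, a product of $d$ spheres, consider $F(u,x,y)=(-e,-y,-x)$.
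A rule applied to the pair $((e,x),(u,y))$ yields paths $\alpha$ from $e$ to $u$ and $\beta$ from $x$ to $y$.
Then $(-\alpha(t),-\beta(1-t),-\beta(t))$ joins $F(u,x,y)$ to $-(u,x,y)$.
So $\tc(W)\leq d$ would give $L(F)=0$ by Lemma \ref{key}.
But $F$ is the projection onto $Z\times Z$, followed by $f(x,y)=(-y,-x)$, followed by a section of the projection.
Since ${\rm trace}(AB)={\rm trace}(BA)$, we get $L(F)=L(f)$, and this equals $2^l$ by the count of cells in
Section \ref{low}. Hence $\tc(W)>d$. $\diamond$
\end{proof}

\begin{thebibliography}{BGRT}

\bibitem[BGRT]{BGRT} I. Basabe, J. Gonz\'alez, Yu. B. Rudyak and D. Tamaki, {\it Higher topological complexity and its
symmetrization}, Algebr. Geom. Topol. {\bf 14} (2014), 2103--2124; arXiv:1009.1851.

\bibitem[CP]{CP} D. C. Cohen and G. Pruidze, {\it Motion planning in tori}, Bull. London Math. Soc. {\bf 40} (2008),
249--262; arXiv:math/0703069.

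\bibitem[D]{D} A. Dranishnikov, {\it On topological complexity and LS-category}, arXiv:1207.7309.

\bibitem[F1]{F1} M. Farber, {\it Topological complexity of motion planning}, Discrete Comput. Geom. {\bf 29} (2003),
211--221; arXiv:math/0111197.

\bibitem[F2]{F2} M. Farber, {\it Instabilities of robot motion}, Topology Appl. {\bf 140} (2004), 245--266;
arXiv:cs/0205015.

\bibitem[FO]{FO} M. Farber and J. Oprea, {\it Sequential parametrized topological complexity and related invariants},
arXiv:2209.01990.

\bibitem[GGY]{GGY} J. Gonz\'alez, B. Guti\'errez and S. Yuzvinsky, {\it The higher topological complexity of subcomplexes
of products of spheres---and related polyhedral product spaces}, arXiv:1501.07474.

\bibitem[H]{H} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[J]{J} I. M. James, {\it On category, in the sense of Lusternik--Schnirelmann}, Topology {\bf 17} (1978), 331--348.

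\bibitem[O]{O} P. A. Ostrand, {\it Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. {\bf 71}
(1965), 619--622.

\bibitem[Sz]{Sz} A. S. Schwarz, {\it The genus of a fiber space}, Amer. Math. Soc. Transl. (2) {\bf 55} (1966), 49--140.

\bibitem[ZG]{ZG} C. A. I. Zapata and J. Gonz\'alez, {\it Sectional category and the fixed point property},
Topol. Methods Nonlinear Anal. {\bf 56} (2020), 559--578; arXiv:1912.03448.

\end{thebibliography}

\end{document}
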